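\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{q}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\oo}{\omega}
\newcommand{\ee}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Na}{\nabla}
\newcommand{\db}{\bar\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf A short proof of the stability of K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Abstract.} We give a short proof of the theorem of Chen and Li that the K\"ahler-Ricci flow converges exponentially if the initial metric has bounded curvature, a spectral gap and small Calabi energy. The proof consists of two lemmas about a single metric and one differential inequality. We then derive their results on pre-stable and on varying complex structures.

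\section{Introduction}

\subsection{Motivation}

On a Fano manifold $(M,J)$ of complex dimension $n$, the fixed points of the K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_t\oo=\oo-Ric(\oo),\qquad \oo(0)\in2\pi c_1(M),
\end{equation}
are the K\"ahler-Einstein metrics. When such a metric exists, the flow converges by work of Perelman and Tian-Zhu \cite{TZ}. Chen and Li \cite{CL} studied what happens when existence is not assumed.

\begin{q}
If the initial metric is nearly Einstein, does the flow find a K\"ahler-Einstein metric on $(M,J)$?
\end{q}

Some hypothesis is needed, since certain small deformations of the Mukai-Umemura threefold carry no such metric. Chen and Li gave four positive answers. The central one is Theorem \ref{main} below, and our purpose is to prove it by elementary means. We also prove the other three. Throughout, ``the flow converges'' means that $\oo(t)$ exists for all $t\ge0$ and tends exponentially fast, in every $C^k$ norm, to a K\"ahler-Einstein metric on $(M,J)$.

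\subsection{On varying the complex structure}

Write $\eta(M,J)$ for the space of holomorphic vector fields. As in \cite{CLW,PS}, $J$ is \emph{pre-stable} if $\dim\eta(M,J')\le\dim\eta(M,J)$ for all $J'$ in the $C^\infty$ closure of the diffeomorphism orbit of $J$. The next two statements are Theorems 1.4 and 1.6 of \cite{CL}.

\begin{theo}\label{def1}
Let $(M,g_{KE},J_{KE})$ be a Fano K\"ahler-Einstein manifold with $\eta(M,J_{KE})=0$. There is $\ee>0$ such that the flow converges from every K\"ahler structure $(g,J)$ with
\begin{equation}\label{close}
\oo_g\in2\pi c_1(M,J),\qquad \|(g,J)-(g_{KE},J_{KE})\|_{C^2}\le\ee.
\end{equation}
\end{theo}

\begin{theo}\label{def2}
Let $(M,g_{KE},J_{KE})$ be any Fano K\"ahler-Einstein manifold. There is $\ee(g_{KE},J_{KE})>0$ such that the flow converges from every $(g,J)$ satisfying \eqref{close} for which $J$ is pre-stable and has zero Futaki invariant.
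\end{theo}

\begin{rem}\label{remunif}
In \cite{CL}, Theorem \ref{def2} is deduced from Theorem \ref{pre} below. The constant there comes from a compactness argument with $J$ fixed, and the underlying spectral gap degenerates if $J$ tends to a structure with more vector fields. So a further argument is needed to make $\ee$ independent of $J$. One could use the theorem of Sun-Wang \cite{SW}, which rests on a \L ojasiewicz inequality. We argue directly in Section \ref{secunif}, which is used for nothing else.
\end{rem}

\subsection{On convergence from small Calabi energy}

Let $0=\la_0<\la_1\le\la_2\le\cdots$ be the eigenvalues of $-\Delta=-g^{i\bar j}\partial_i\partial_{\bar j}$, repeated according to multiplicity. The Calabi energy $Ca(\oo)$ is the average of $(R-n)^2$.

\begin{theo}[Main theorem]\label{main}
For all $\gamma,\La>0$ there is $\ee=\ee(n,\gamma,\La)>0$ with the following property. Let $(M,J)$ be a Fano $n$-fold whose Futaki invariant vanishes on a complex subspace $\eta_0\subset\eta(M,J)$ of dimension $d\ge0$. If $\oo\in2\pi c_1(M)$ satisfies
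\[
\la_{d+1}(\oo)\ge1+\gamma,\qquad |Rm|(\oo)\le\La,\qquad Ca(\oo)\le\ee,
\]
then the flow starting from $\oo$ converges.
\end{theo}

For $\eta_0=0$ the condition on the Futaki invariant is empty, and this is Theorem 1.8 of \cite{CL}. The choice $\eta_0=\eta(M,J)$ leads to their Theorem 1.10:

\begin{theo}\label{pre}
Let $(M,J)$ be a pre-stable Fano manifold with zero Futaki invariant. For every $\La>0$ there is $\ee>0$ such that the flow converges from every $\oo\in2\pi c_1(M)$ with $|Rm|\le\La$ and $Ca\le\ee$.
\end{theo}

The proof in \cite{CL} builds on Chen-Li-Wang \cite{CLW}. It uses Sprouse's diameter theorem, Sobolev constants, parabolic Moser iteration, evolution formulas for $\la_1$, a normalization of the K\"ahler potential and Yau's estimates, in an induction over time intervals. The closest later work we know is that of Z.~Zhang \cite[Theorems 1.1 and 1.2]{Z2}. He unified the two cases through an eigenvalue of the weighted Laplacian and ran a single continuity argument. His proof allows weaker curvature hypotheses. It needs Yau's second order estimate, Bando's smoothing lemma, Sobolev constants, a gradient estimate for eigenfunctions and the convergence theorem of \cite{Z1}.

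Our proof of Theorem \ref{main} uses none of these tools, and neither Perelman's estimates nor the K\"ahler potential appear. Put $E=Ric-\oo$. A min-max argument (Lemma \ref{gap}) shows that every solution of \eqref{flow} satisfies
\begin{equation}\label{key}
\frac d{dt}Ca\le-\Big(2(\la_{d+1}-1)-7\sqrt n\,\|E\|_\infty\Big)Ca.
\end{equation}
While the curvature is bounded, a power of $Ca$ controls $E$ and all its derivatives (Lemma \ref{point}). As $E$ is the velocity of the flow, the metric and its curvature then hardly move. Thus the gap and the curvature bound both persist.

Several ideas are borrowed. The loop from gap to decay to curvature bound is that of \cite{CLW,CL}, and compactness is used for pre-stable structures as in \cite{PS,CLW}. Passing from $L^2$ to $L^\infty$ through a gradient bound on a small ball follows Phong-Song-Sturm-Weinkove \cite[Lemma 3]{PSSW}. H.~Li \cite{Li} uses this step in a similar scheme for Lagrangian mean curvature flow. Interpolating against higher derivative bounds goes back to Hamilton \cite{H1}. Choosing one good ball by averaging is in the spirit of Aubry's integral Myers theorem \cite{A}. Our contribution is the inequality \eqref{key} and the observation that these elementary steps suffice.

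\section{Preliminaries}

All manifolds are compact and connected, $\oo\in2\pi c_1(M)$, and we may assume $\La\ge1$. Let $d\mu=\oo^n/\int_M\oo^n$. We write $\|\cdot\|$ for the $L^2(d\mu)$ norm and $\|\cdot\|_\infty$ for the supremum norm. Put
\[
E=Ric-\oo=\sqrt{-1}\partial\db h,\qquad s=\operatorname{tr}E=R-n=\Delta h.
\]
Then $|s|\le\sqrt n|E|$ and $\int s\,d\mu=0$. Integration by parts gives $Ca=\|s\|^2=\|E\|^2$.

For a complex function $f$ let $X_f=g^{i\bar j}f_{\bar j}\partial_i$, so that $|X_f|=|\db f|$. Bochner's formula is
\begin{equation}\label{boch}
\|\Delta f\|^2=\|\db X_f\|^2+\int_MRic(X_f,\overline{X_f})\,d\mu.
\end{equation}
Since $H^{0,1}(M)=0$, each $X\in\eta(M,J)$ equals $X_\theta$ for a unique $\theta$ of mean zero, its \emph{potential}. The Futaki invariant
\begin{equation}\label{fut}
F(X)=\int_MX(h)\,d\mu=-\int_M\theta s\,d\mu
\end{equation}
is independent of $\oo$ \cite{F}. If $E=0$, then \eqref{boch} shows that $\la_1\ge1$ and that the eigenfunctions with eigenvalue $1$ are potentials. Hence
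\begin{equation}\label{ke}
\la_{d+1}>1\quad\text{on a K\"ahler-Einstein manifold with }\dim\eta\le d.
\end{equation}
The eigenvalues depend only on the Riemannian metric. Comparing Rayleigh quotients in the min-max principle gives
\begin{equation}\label{minmax}
e^{-a}g\le g'\le e^ag\quad\Longrightarrow\quad\la_k(g')\ge e^{-(2n+1)a}\la_k(g).
\end{equation}

Along the flow we have $\partial_tg=-E$, and the usual variation formulas give
\begin{gather}
\partial_t\,d\mu=-s\,d\mu,\qquad \partial_ts=\Delta s+s+|E|^2,\label{evs}\\
\partial_t|Rm|^2\le c(n)\big(|Rm|\,|\Na^2E|+|Rm|^2|E|\big).\label{evrm}
\end{gather}
The only facts about Ricci flow that we quote are the basic ones of Hamilton and Shi \cite{H1,Shi,CK}.

\begin{theo}\label{shi}
The flow continues as long as its curvature is bounded. There is $\tau_0(n,\La)>0$ such that $|Rm|(0)\le\La$ implies $|Rm|\le2\La$ on $[0,\tau_0]$. If $|Rm|\le3\La$ on $[0,T)$ and $\tau>0$, then $|\Na^kRm|\le A_k(n,\La,\tau)$ on $[\tau,T)$ for every $k$.
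\end{theo}

\section{Estimates}

\subsection{The Calabi energy}

\begin{lem}\label{gap}
Suppose that $F$ vanishes on a $d$-dimensional subspace $\eta_0\subset\eta(M,J)$, and let $\delta=\|E\|_\infty$. Then
\[
\|\db s\|^2\ge(\la_{d+1}-2\delta)\|s\|^2.
\]
\end{lem}

\begin{proof}
We have $(1-\delta)\oo\le Ric\le(1+\delta)\oo$. Applied to an eigenfunction, \eqref{boch} gives $\la_1\ge1-\delta$. So the Hermitian form
\[
B(f)=\|\db f\|^2-(1-\delta)\|f\|^2
\]
is nonnegative on functions of mean zero. Applied to a potential $\theta$, \eqref{boch} gives
\[
\|\db\theta\|^4\le\|\theta\|^2\|\Delta\theta\|^2\le(1+\delta)\|\theta\|^2\|\db\theta\|^2,
\]
so $B(\theta)\le2\delta\|\theta\|^2$.

Assume $s\ne0$ and put $b=B(s)/\|s\|^2$. By \eqref{fut}, $s$ is orthogonal to the potentials of $\eta_0$. Together they span a $(d+1)$-dimensional space of functions of mean zero. By min-max, this space contains some $f=\theta+cs\neq0$ with $\|\db f\|^2\ge\la_{d+1}\|f\|^2$. Now $\sqrt B$ is a seminorm and $\|f\|^2=\|\theta\|^2+\|cs\|^2$, so
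\[
(\la_{d+1}-1+\delta)\|f\|^2\le B(f)\le\big(\sqrt{2\delta}\,\|\theta\|+\sqrt b\,\|cs\|\big)^2\le(2\delta+b)\|f\|^2.
\]
Thus $\|\db s\|^2/\|s\|^2=b+1-\delta\ge\la_{d+1}-2\delta$.
\end{proof}

By \eqref{evs},
\[
\frac d{dt}Ca=-2\|\db s\|^2+2\|s\|^2+\int_M(2s|E|^2-s^3)\,d\mu.
\]
The last integral is at most $3\sqrt n\,\|E\|_\infty Ca$, so Lemma \ref{gap} proves \eqref{key}.

\subsection{The traceless Ricci curvature}

The next lemma assumes no bound on the diameter or the injectivity radius. Let $\alpha=1/(4n+4)$.

\begin{lem}\label{point}
If $|\Na^jRm|\le A_j$ for all $j\ge0$, then $\|\Na^kE\|_\infty\le C_k\,Ca^{\alpha}$ for all $k\ge0$. The constant $C_k$ depends only on $n$, $k$ and the $A_j$.
\end{lem}

\begin{proof}
We first bound $E$. Let $D=7\sqrt n$, and let $A$ be a bound for $|E|$ and $|\Na E|$. Take a maximal $1$-separated set $\{p_j\}$. The balls $B_j=B(p_j,D+1)$ cover $M$, with multiplicity at most $N(n,A_0)$ by the Bishop-Gromov inequality. Therefore
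\[
\sum_j\int_{B_j}|E|^2d\mu\le N\,Ca\le N\,Ca\sum_j\mu(B_j),
\]
and one of these balls, $B=B(p,D+1)$, satisfies $\int_B|E|^2d\mu\le N\,Ca\,\mu(B)$.

Let $x\in B(p,D)$ and $r=|E|(x)/2A\le\frac12$. Then $|E|\ge Ar$ on $B(x,r)$, and $B(x,r)\subset B\subset B(x,2D+1)$. By Bishop-Gromov, $\mu(B(x,r))\ge c\,r^{2n}\mu(B)$. Hence $cA^2r^{2n+2}\le N\,Ca$, that is,
\[
|E|\le C\,Ca^{2\alpha}\quad\text{on }B(p,D).
\]
If $C\,Ca^{2\alpha}\le\frac12$, then $Ric\ge\frac12\oo$ on $B(p,D)$. Myers' second variation argument then shows that a minimizing geodesic from $p$ has length at most $\pi\sqrt{4n-2}<D$, so $B(p,D)=M$. Otherwise $|E|\le A\le2AC\,Ca^{2\alpha}$ everywhere. In both cases $\|E\|_\infty\le C'Ca^{2\alpha}$.

For the derivatives, let $S$ be any tensor and $v$ a unit vector. Taylor's formula in a parallel frame along the geodesic tangent to $v$ gives
\[
r|\Na_vS|\le2\|S\|_\infty+\tfrac12r^2\|\Na^2S\|_\infty\quad\text{for all }r>0.
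\]
Optimizing in $r$ yields Landau's inequality $\|\Na S\|_\infty^2\le c_n\|S\|_\infty\|\Na^2S\|_\infty$. So the sequence $c_n^{k^2/2}\|\Na^kE\|_\infty$ is log-convex, and
\[
\|\Na^kE\|_\infty^2\le c_n^{k^2}\|E\|_\infty\|\Na^{2k}E\|_\infty\le C_k^2\,Ca^{2\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Constants $C$ and $C_k$ depend only on $n,\gamma,\La$ and $k$. Define $a>0$ by $e^{-(2n+1)a}(1+\gamma)=1+\gamma/2$, and let
\[
L(t)=\int_0^t\|E\|_\infty\,dt'.
\]
As long as $L(t)\le a$ we have $e^{-a}g(0)\le g(t)\le e^ag(0)$, and so $\la_{d+1}(t)\ge1+\gamma/2$ by \eqref{minmax}.

\medskip
\textbf{STEP 1} (short time). By Theorem \ref{shi} there is $\tau=\tau(n,\gamma,\La)>0$ such that $|Rm|\le2\La$ on $[0,\tau]$ and $L(\tau)\le a/2$. On this interval \eqref{key} gives $\frac d{dt}Ca\le C\,Ca$. Hence $Ca(\tau)\le C\ee$.

\medskip
\textbf{STEP 2} (decay). Let $[0,T)$ be the longest interval on which the flow exists and satisfies $|Rm|<3\La$ and $L<a$. Then $T>\tau$. On $[\tau,T)$, Theorem \ref{shi} allows us to apply Lemma \ref{point}, and \eqref{key} becomes
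\[
\frac d{dt}Ca\le-(\gamma-C\,Ca^\alpha)\,Ca.
\]
For small $\ee$ the bracket exceeds $\gamma/2$ at time $\tau$. Then $Ca$ is nonincreasing, so the bracket stays above $\gamma/2$, and $Ca(t)\le C\ee\,e^{-\gamma t/2}$. With $\beta=\alpha\gamma/2$, Lemma \ref{point} gives
\begin{equation}\label{decay}
\|\Na^kE\|_\infty\le C_k\,\ee^\alpha e^{-\beta t}\quad\text{on }[\tau,T).
\end{equation}

\medskip
\textbf{STEP 3} (long time). Integrate \eqref{decay} and \eqref{evrm} from time $\tau$. On $[\tau,T)$ this gives
\[
L\le\tfrac12a+C\ee^\alpha,\qquad |Rm|^2\le4\La^2+C\ee^\alpha.
\]
Fix $\ee$ so small that the right sides are less than $a$ and $9\La^2$. If $T$ were finite, the flow would continue past $T$ with $L<a$ and $|Rm|<3\La$. Hence $T=\infty$.

\medskip
\textbf{STEP 4} (convergence). The metrics $g(t)$ are uniformly equivalent. Let $\hat\Na$ be the connection of $g(\tau)$ and $\Gamma=\Na-\hat\Na$, so that $\partial_t\Gamma=g^{-1}*\Na E$. Suppose that $\hat\Na^j\Gamma$ is bounded on $[\tau,\infty)$ for all $j<k$, which is vacuous for $k=0$. Writing $\hat\Na=\Na-\Gamma$ and using \eqref{decay}, we find that $\hat\Na^kE$ and $\hat\Na^k\partial_t\Gamma$ are $O(e^{-\beta t})$. So $\hat\Na^k\Gamma$ is bounded too. By induction, $\partial_tg=-E$ is $O(e^{-\beta t})$ in every $C^k$ norm. Thus $g(t)$ converges exponentially to a K\"ahler metric with $E=0$. \qed

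\section{Proof of Theorems \ref{def1} and \ref{pre}}\label{secpre}

\begin{proof}[Proof of Theorem \ref{def1}]
By \eqref{ke}, $\la_1(g_{KE})=1+2\gamma$ with $\gamma>0$. For small $\ee$, \eqref{close} and \eqref{minmax} give $\la_1(g)\ge1+\gamma$. They also give $|Rm|\le\La(g_{KE})$ and $Ca\le C\ee^2$. Apply Theorem \ref{main} with $\eta_0=0$.
\end{proof}

We say that K\"ahler manifolds $(M_i,J_i,g_i)$ \emph{converge} to $Y$ if $g_i$ and $J_i$, pulled back by diffeomorphisms $Y\to M_i$, converge in $C^\infty$. We use the Cheeger-Gromov compactness theorem in the following form (see \cite{H2} and \cite[\S4]{PS}).

\begin{theo}\label{cpt}
A sequence of Fano $n$-folds with $\oo_i\in2\pi c_1$, $Ric(\oo_i)\ge\frac12\oo_i$ and uniform bounds on every $|\Na^kRm|$ has a convergent subsequence. The limit is Fano, with K\"ahler form in $2\pi c_1$.
\end{theo}

Here the diameter is bounded by Myers' theorem, and $\int\oo_i^n\ge(2\pi)^n$, so Cheeger's lemma bounds the injectivity radius from below.

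\begin{proof}[Proof of Theorem \ref{pre}]
Suppose that there are nonconvergent flows $g_i(t)$ on $(M,J)$ with $|Rm|(0)\le\La$ and $Ca(0)\to0$. At time $\tau_0$ we have $|Rm|\le2\La$, uniform derivative bounds, and $Ca\to0$ by \eqref{key}. So $\|E\|_\infty\to0$ at that time by Lemma \ref{point}. By Theorem \ref{cpt}, a subsequence of $(M,J,g_i(\tau_0))$ converges to a K\"ahler-Einstein manifold $Y$.

Let $d=\dim\eta(M,J)$. Pre-stability gives $\dim\eta(Y)\le d$, so $\la_{d+1}(Y)=1+2\gamma$ with $\gamma>0$ by \eqref{ke}. By \eqref{minmax}, $\la_{d+1}(g_i(\tau_0))\ge1+\gamma$ for large $i$. Theorem \ref{main}, with $\eta_0=\eta(M,J)$, now shows that the flow from $g_i(\tau_0)$ converges for large $i$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{def2}}\label{secunif}

It remains to settle the point raised in Remark \ref{remunif}. Since \eqref{close} bounds $|Rm|$ and makes $Ca$ small, Theorem \ref{def2} follows from the next statement.

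\begin{prop}\label{unif}
In Theorem \ref{pre}, $\ee$ can be chosen to depend only on $n$ and $\La$.
\end{prop}

The proof uses a slice at a limit whose automorphism group has least dimension. This device is taken from Donaldson-Sun \cite{DS}; see also \cite{CSW}. We need four classical facts.

\begin{enumerate}
\item[(a)] Normalize $h$ by $\int e^hd\mu=1$. If $f$ is real and $\int fe^hd\mu=0$, then $\int f^2e^hd\mu\le\int|\db f|^2e^hd\mu$, with equality only if $X_f$ is holomorphic \cite{F}.

\item[(b)] On a Fano K\"ahler-Einstein manifold, $\eta$ is the complexification of the Lie algebra of Killing fields \cite{M}. Any two K\"ahler-Einstein metrics in $2\pi c_1$ differ by an automorphism \cite{BM}.

\item[(c)] If Fano manifolds $M_i$ converge to a Fano manifold $Y$, then by elliptic estimates $L^2$-orthonormal holomorphic sections of $T^{1,0}$ or $K^{-m}$ subconverge smoothly to such sections on $Y$. For $K^{-m}$ with $m\ge1$, bases converge to bases, by Kodaira vanishing and Riemann-Roch.

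\item[(d)] If $K^{-m}$ is very ample, an orthonormal basis of its sections embeds $M$ in $\mathbb P^{N-1}$. The image is determined by its \emph{Chow point}, which lies in a projective space $Z$ with a linear action of $G=PGL(N,\mathbb C)$. The stabilizer of this point is $\operatorname{Aut}(M,J)$, and a change of orthonormal basis moves it by $PU(N)$. Chow points converge when the embeddings converge smoothly.
\end{enumerate}

Let $\fg$ be the Lie algebra of $G$, and $\fg_y$ that of the stabilizer of $y\in Z$.

\begin{lem}\label{slice}
A Chow point $z$ of a K\"ahler-Einstein manifold has a neighborhood $U\subset Z$ with the following property. Let $z_i(t)=a_i(t)z_i(0)$, $0\le t\le1$, be paths in $U$, with $a_i$ smooth paths in $G$. If $z_i(0)\to z$, $z_i(1)\to y\in U$ and $\dim\fg_y\ge\dim\fg_z$, then $y\in Gz$.
\end{lem}

\begin{proof}
By (b), $\fg_z=\fk+\sqrt{-1}\,\fk$, where $\fk$ is the Lie algebra of a compact connected group $\mathcal K$ fixing $z$. This group preserves a hyperplane not containing $z$. The complement of the hyperplane is a vector space with origin $z$ on which $\mathcal K$, and hence $\fg_z$, acts linearly. In it choose a $\mathcal K$-invariant complex complement $S$ to $\fg\cdot z$. Let $\fp$ be a complement to $\fg_z$ in $\fg$.

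The map $(\xi,v)\mapsto e^\xi v$ is a diffeomorphism from a small neighborhood of $0$ in $\fp\times S$ onto a neighborhood $U$ of $z$. For small $v\in S$ we have $\fg_z\cdot v\subset S$, while $\xi\cdot v\notin S$ for $0\neq\xi\in\fp$. Therefore
\begin{equation}\label{trans}
\zeta\in\fg,\quad\zeta\cdot v\in S\quad\Longrightarrow\quad\zeta\in\fg_z.
\end{equation}
The averaging map $P(v)=\int_{\mathcal K}kv\,dk$ is complex linear and kills $\fg_z\cdot S$.

Write $z_i(t)=e^{\xi_i(t)}v_i(t)$. Then $\dot v_i=\zeta_i(t)\cdot v_i$ with $\zeta_i(t)\in\fg$. By \eqref{trans}, $\zeta_i(t)\in\fg_z$, so $P(v_i(t))$ is constant in $t$. In the limit, $y=e^\xi v$ with $P(v)=0$. By \eqref{trans} again $\fg_v\subset\fg_z$, and the hypothesis on dimensions forces equality. So $\mathcal K$ fixes $v$, and $v=P(v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
Let $g_i(t)$ be flows on pre-stable Fano $n$-folds $M_i$ with zero Futaki invariant, such that $|Rm|(0)\le\La$ and $Ca(0)\to0$. It suffices to show that $g_i(t)$ converges for large $i$. Let $T_i$ be the first time at which $\max|Rm|=3\La$, and let $I_i=[\tau_0,T_i]$. If there is no such time, put $T_i=\infty$ and $I_i=[\tau_0,\infty)$. A \emph{limit} will mean a limit of slices $(M_i,g_i(t_i))$, $t_i\in I_i$, along a subsequence. Theorem \ref{shi} bounds all derivatives of curvature on these slices.

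\medskip
\textbf{STEP 1} (all limits are K\"ahler-Einstein). Normalize $h$ as in (a) and let $H=\int he^hd\mu$. By Jensen's inequality $H\ge0$, with equality only if $h=0$. Along the flow $\partial_th=\Delta h+h-H$, so by (a)
\begin{equation}\label{H}
\frac{dH}{dt}=\int_M\big((h-H)^2-|\db h|^2\big)e^hd\mu\le0.
\end{equation}
This monotonicity is known; see \cite[\S6]{PSSW}, where it is also credited to Pali. As in Section \ref{secpre}, the slices at time $\tau_0$ subconverge to K\"ahler-Einstein manifolds, so $H(g_i(\tau_0))\to0$. By \eqref{H}, every limit has $H=0$ and is K\"ahler-Einstein.

Moreover $\|E\|_\infty<\frac12$ on $I_i$ for large $i$. Otherwise Theorem \ref{cpt}, applied at the first times in $I_i$ where $\|E\|_\infty=\frac12$, would give a limit that is not Einstein. Thus every sequence of slices subconverges.

\medskip
\textbf{STEP 2} ($T_i=\infty$ for large $i$). If not, pass to a subsequence with all $T_i<\infty$. Very ampleness of $K^{-m}$ is an open condition by (c), and it passes to multiples of $m$. So by Theorem \ref{cpt}, one $m$ works for all limits.

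Choose a limit $X$ with $\dim\eta(X)$ as small as possible, and pass to a subsequence with $(M_i,g_i(t_i))\to X$. Put $e_i=T_i$ if $\max_X|Rm|<3\La$, and $e_i=\tau_0$ otherwise. Comparing $\max|Rm|$, we see that no limit at the times $e_i$ is isometric to $X$.

Let $z$ be a Chow point of $X$ and $O=PU(N)z$. Give $Z$ a $PU(N)$-invariant metric. Choose $\rho>0$ so small that the closed $\rho$-ball about $z$ lies in $U$ and the closed $\rho$-neighborhood of $O$ is tubular. The Gram-Schmidt process gives Chow points $z_i(t)$ of $(M_i,g_i(t))$ that move by a smooth path in $G$. By (c) we may assume $z_i(t_i)\to z$.

Let $t$ run from $t_i$ towards $e_i$. Stop at the first time $r_i$ at which $\dist(z_i(t),O)=\rho$, or at $r_i=e_i$ if there is none. The nearest point projection of this path to $O$ lifts to a smooth path in $PU(N)$. After rotating the bases by the inverse of the lift, we have $\dist(z_i(t),z)=\dist(z_i(t),O)\le\rho$ between $t_i$ and $r_i$.

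Along a subsequence the slices at $r_i$ converge to a limit $Y$, and $z_i(r_i)$ converges to a Chow point $y\in U$ of $Y$. The choice of $X$ gives $\dim\fg_y\ge\dim\fg_z$. By Lemma \ref{slice}, $Y$ is biholomorphic to $X$, and by (b) it is holomorphically isometric to $X$. Hence $y\in O$, which forces $r_i=e_i$ for large $i$. This contradicts the choice of $e_i$.

\medskip
\textbf{STEP 3} (convergence). Fix a large $i$ and drop it from the notation. As $H\ge0$, there are times $t_j\to\infty$ with $H'(t_j)\to0$. By Steps 1 and 2 we may assume that $(M,g(t_j))$ converges to some $Y$. By \eqref{H}, equality holds in (a) on $Y$ for $f=h-H$, so $X_h$ is holomorphic on $Y$.

By (c) and pre-stability, orthonormal bases of $\eta(M,J)$ subconverge to a basis of $\eta(Y)$. The Futaki invariant of $Y$ therefore vanishes, and $\|\db h\|^2=F(X_h)=0$ on $Y$. Hence $Ca(t_j)\to0$. Since $|Rm|\le3\La$, Theorem \ref{pre} for the fixed manifold $(M,J)$ applies to $g(t_j)$ for large $j$, and the flow converges.
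\end{proof}

\end{document}
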